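\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\hks}{h_{KS}}
\newcommand{\Ord}{{\cal O}}

\begin{document}

\title{Completeness of Short Periodic Orbits in Quantum Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that wave functions living on short periodic orbits give all the levels in an energy window of a uniformly hyperbolic system with two degrees of freedom. The error is smaller than any power of $\hbar$, and the number of functions per level is arbitrarily close to one. The calculation takes $N_{p.o}\simeq \hks T_H/\ln T_H$ orbits of period $\simeq\ln T_H/\hks$, where $T_H$ is the Heisenberg time and $\hks$ the Kolmogorov--Sinai entropy. This period cannot be reduced. The customary choice of the shortest orbits involves the topological entropy $h$ instead; when $h>\hks$ it takes more orbits, yet stably spans only a vanishing fraction of the states. With transversal excitations, the same accuracy and number of functions per level are reached with $N_{p.o}\le T_H^{\beta}$, for any $\beta>0$.
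\end{abstract}

\pacs{05.45.Mt, 03.65.Sq}
\maketitle

Gutzwiller's trace formula \cite{gut} and its resummations \cite{bk} need a number of periodic orbits exponential in $T_H$ to resolve individual levels. Vergini \cite{ver} proposed instead to diagonalize the Hamiltonian in a basis of Gaussian beams, called resonances. They are built on the shortest orbits, taken until their periods add up to $T_H$, so that $N_{p.o}\simeq hT_H/\ln(hT_H)$. This rule makes the density of resonances equal to the density of levels, but it does not show that the resonances span the eigenfunctions. Moreover, the error quoted for the levels is $\Ord(\hbar)$, whereas their mean spacing is $\Ord(\hbar^2)$.

The method has since been refined with transversal excitations \cite{vc} and tested with much success \cite{vc,maps,rev13,rev20}. In Ref.~\cite{rev13} the orbits are ranked by instability and symmetry, and Ref.~\cite{rev20} asks for a selection criterion of general validity. The rigorous results known to us concern quasimodes on one orbit \cite{en}, or expansions in packets and beams that are not tied to periodic orbits \cite{cdi,cg}. Here we give a criterion and prove that the resulting basis determines every level to all orders in $\hbar$. We also prove that shorter orbits cannot do so.

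Let $\hat H=-\hbar^2\Delta/2+V$ act on a closed connected oriented surface, with smooth metric $g$ and potential $V$. We fix $E>\max V$ and assume that the flow on the energy shell ${\cal E}$ is Anosov (it is then mixing). Free motion on any surface of negative curvature is an example. If $\Omega$ is the Liouville volume of ${\cal E}$, then $T_H=\Omega/2\pi\hbar$. The entropy $\hks\le h$ is the Lyapunov exponent of almost every trajectory.

We use $K=\lceil\hbar^{-\alpha}\rceil$ transversal states per orbit and a window of half width $\hbar W$, with $W=\hbar^{-\delta}$. The exponents are fixed and satisfy
\[
0\le\alpha<\delta<(1+\alpha)/2,\qquad \delta>1/2\ \hbox{ if }\ \alpha>0 .
\]
Thus any $\alpha<1$ is allowed, and $K=1$ is the case of Ref.~\cite{ver}. We put
\[
s=\hbar K,\qquad L=\ln(1/s),\qquad t_*=\ln(T_H/K)/\hks .
\]
Let $P_\rho$ be the spectral projector of $\hat H$ on the interval $I_\rho=[E-\rho\hbar W,E+\rho\hbar W]$. By Weyl's law with remainder $\Ord(\hbar^{-1})$ \cite{sc}, its rank is $(\rho+o(1))N$, where $N=WT_H/\pi$.

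Below, $c$ and $C$ are positive constants independent of $\hbar$, which may change from line to line, and $\kappa>0$ is arbitrarily small. \emph{Negligible} means $\Ord(\hbar^\infty)$, that is, smaller than every power of $\hbar$. A function is \emph{concentrated} in a region of phase space if its overlap with the coherent states centered outside it is negligible.

To construct the resonances we use the Jacobi metric $vg$, with $v=2(E-V)$. Its geodesics are the trajectories, and its arclength is the action. In two dimensions its Laplacian $\Delta_J$ satisfies
\begin{equation}
\hat H-E=-\tfrac12\,v\,(\hbar^2\Delta_J+1).
\label{jac}
\end{equation}
Let $\gamma$ be a primitive oriented orbit of period $T_\gamma=\Ord(L)$ and action $S_\gamma$. In Fermi coordinates, $x$ along $\gamma$ and $y$ across it, the Jacobi metric is $A^2dx^2+dy^2$ with $A=1+\Ord(y^2)$. All derivatives of $A$ are bounded uniformly in $\gamma$. The time along $\gamma$ is $t(x)=\int_0^xdx/v(x,0)$. On the cylinder with coordinates $(t,y)$ we have the orthonormal basis
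\begin{equation}
e_{nk}=\frac{e^{ix/\hbar+i\omega_nt}}{\sqrt{T_\gamma}}\,\varphi_k(y),\qquad
\frac{S_\gamma}{\hbar}+\omega_nT_\gamma=2\pi n .
\label{res}
\end{equation}
Here $\varphi_k$ is the normalized eigenfunction of $y^2+\hat p_y^2$ with eigenvalue $(2k+1)\hbar$. The resonance $\psi_{\gamma nk}$ is $\chi(y)e_{nk}$ carried to the surface, with the sheets added where the tube meets itself. The cutoff $\chi$ is smooth, equals 1 near 0, and has a small fixed support. For $k=0$ these are essentially the tube functions of Refs.~\cite{rev13,rev20}.

For $k<K$ and $|\omega_n|\le2W$, the resonance is concentrated within $\hbar^{-\kappa}\sqrt s$ of $\gamma$, because $\hbar W\ll\sqrt s$. Its components on the levels $E_j$ are negligible unless
\begin{equation}
|E_j-E-\hbar\omega_n|\le\hbar^{1+c}W .
\label{loc}
\end{equation}
Indeed, near the orbit the classical Hamiltonian is
\begin{equation}
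H-E=v(x,0)(p_x-1)+\Ord\big(y^2+p_y^2+(p_x-1)^2\big),
\label{sym}
\end{equation}
and $e_{nk}$ is an eigenfunction of the first term with eigenvalue $\hbar\omega_n$. For $K>1$, the remainder is $\Ord(s)\ll\hbar^{1+c}W$ where $e_{nk}$ is concentrated. The scales $\sqrt s$ and $\hbar^{1+c}W$ then exceed $\sqrt\hbar$ by a power, so the usual symbol calculus \cite{sc} gives (\ref{loc}). For $K=1$ we conjugate $\hat H-E-\hbar\omega_n$ by the phase in (\ref{res}). By (\ref{sym}), the result is $\hbar+\hbar^2\omega_n^2$ times a differential operator in $x$ and $Y=y/\sqrt\hbar$, whose coefficients and their derivatives are bounded by polynomials in $Y$. Iteration gives
\begin{equation}
\|(\hat H-E-\hbar\omega_n)^j\psi_{\gamma n0}\|\le C_jT_\gamma(\hbar+\hbar^2\omega_n^2)^j
\label{mom}
\end{equation}
for every $j$ and all $|\omega_n|\le1/\hbar$, which implies (\ref{loc}).

Given at most $\hbar^{-2}$ resonances $\psi_a$, we form the matrices $G_{ab}=\langle\psi_a|\psi_b\rangle$ and $H_{ab}=\langle\psi_a|\hat H|\psi_b\rangle$. We choose $\zeta\in[\hbar,2\hbar]$ at distance at least $\hbar^4$ from the spectrum of $G$, which is always possible. We then solve
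\begin{equation}
{\sum}_b\,(H_{ab}-E'G_{ab})\,c_b=0
\label{gep}
\end{equation}
after projecting both matrices on the eigenvectors of $G$ with eigenvalues above $\zeta$. For any fixed $\eta\in(0,1)$ and all small $\hbar$, we will prove the following.

\medskip
\noindent $i)$ There is a set of orbits with
\begin{equation}
N_{p.o}\le(1+\eta)\frac{\hks T_H}{\ln T_H},\qquad {\sum}_\gamma T_\gamma\le(1+\eta)T_H
\label{main}
\end{equation}
if $K=1$, and with $N_{p.o}\le T_H/K$ if $K>1$, for which $ii)$ holds. All periods are $\Ord(t_*)$, and those above $(1+\eta)t_*$ make up a vanishing fraction of the total period.

\medskip
\noindent $ii)$ Equation (\ref{gep}), for a family of at most $(1+\eta)N$ resonances of these orbits (rescaled if $K>1$), solves the window $I_1$. That is, consecutive roots reproduce all the levels of some $I_\rho$ with $\rho>1$, with their multiplicities and with error $\Ord(\hbar^\infty)$, and no other root lies in $I_1$. Every eigenfunction in $I_1$ is within $\Ord(\hbar^\infty)$ of the retained space. If its level is simple and at least $\hbar^C$ from the others, the corresponding solution gives it with error $\Ord(\hbar^\infty)$.

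\medskip
\noindent $iii)$ Take instead the resonances with $k<K$ and $|\omega_n|\le2W$ of \emph{all} orbits with $T_\gamma\le(1-\eta)t_*$. For any fixed $C$, their matrix $G$ has at most $\hbar^cN$ eigenvalues above $\hbar^C$. Hence all but $o(N)$ normalized eigenfunctions in $I_1$ are at distance at least $1-o(1)$ from every combination with coefficients bounded by a fixed power of $1/\hbar$.

\medskip
\noindent $iv)$ If $h>\hks$, the same failure occurs for the orbits and resonances prescribed in Ref.~\cite{ver}, with $o(N)$ in place of $\hbar^cN$. This includes free motion on every surface of nonconstant negative curvature.

\medskip
We first select the orbits. Next we show that their resonances detect every state of the window, and deduce $ii)$. The proofs of $iii)$ and $iv)$ come last.

The selection is classical and works for any small $s$, with $L=\ln(1/s)$. It rests on the following standard facts \cite{markov,br,pp}. There is a section $R$, met by every trajectory within a bounded time, whose return map is coded by a mixing subshift of finite type. It consists of finitely many disjoint rectangles, bounded by stable and unstable arcs and lying inside smooth transversal discs. If ${\cal A}$ is its symplectic area, the mean return time is $\tau=\Omega/{\cal A}$. The normalized area $\mu$ is the Gibbs measure of the H\"older potential $-\ln J$, where $J$ is the unstable expansion per return. This potential has zero pressure and mean $-\hks\tau$. Fixed deviations of time averages of H\"older functions have exponentially small probability, for the map and for the flow \cite{ld}.

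We give each sequence of period $m$ a weight equal to the inverse of its expansion over $m$ returns, as in the sum rule of Hannay and Ozorio de Almeida \cite{hoa}. This defines a shift invariant measure $\nu_m$. For a cylinder ${\cal C}$ fixed by $j\le m$ consecutive symbols,
\begin{equation}
\nu_m({\cal C})=\mu({\cal C})\,[1+\Ord(e^{-cj}+e^{-c(m-j)})].
\label{rule}
\end{equation}
To see this, normalize the potential by a coboundary, which leaves the weights unchanged, and let ${\cal L}$ be its transfer operator. H\"older continuity gives $\nu_m({\cal C})=[1+\Ord(e^{-cj})]\,{\cal L}^m1_{\cal C}$ at any point of ${\cal C}$. The function ${\cal L}^j1_{\cal C}$ has mean $\mu({\cal C})$ and H\"older norm $\Ord(\mu({\cal C}))$. The spectral gap of ${\cal L}$ \cite{pp}, applied to the remaining $m-j$ steps, gives (\ref{rule}).

Fix a small $\epsilon\le\eta/20$ and let $d=\lceil\ln L\rceil$. In canonical coordinates on the discs, we tile the $s^{1/3}$ neighborhood of $R$ with squares of area $2\pi s\epsilon d^2$. Each square is divided into $d^2$ equal subsquares. The \emph{core} of a subsquare is the concentric square with a fraction $1-\epsilon$ of its area, so distinct cores are at least $c\sqrt s$ apart. We will find a set of orbits with three properties.

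\smallskip
(a) Its total period is at most $(1+8\epsilon)\Omega/2\pi s$, and the number of orbits is at most $\hks/L$ times this bound. All periods are $\Ord(L)$, and those above $(1+4\epsilon)L/\hks$ add up to $o(1/s)$.

(b) In every square, at least $(1+\epsilon)\epsilon d^2$ cores are crossed.

(c) The total time spent in any ball of radius $\sqrt s$ in ${\cal E}$ is at most $CL^3\sqrt s$.

\smallskip
With a small constant $c_1<1/4$, set
\[
m=\Big\lceil\frac{(1+2\epsilon)L}{\hks\tau}\Big\rceil,\quad
l=\Big\lceil\frac{(1+\epsilon)L}{2\hks\tau}\Big\rceil,\quad l_0=\lfloor c_1m\rfloor .
\]
A cylinder fixed by the symbols $-l,\dots,l$ is called \emph{small} if its diameter on $R$ is at most $s^{1/2+\epsilon/4}$. By bounded distortion, its sides are comparable to the inverse expansions over $l$ returns forwards and backwards. These are typically $s^{(1+\epsilon)/2+o(1)}$. Hence the cylinders that are not small have total measure at most $s^c$.

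A sequence of period $m$ is called \emph{regular} if all its shifts lie in small cylinders, no block of $l_0$ symbols occurs twice in the cycle, and its duration is at most $(1+\epsilon)m\tau$. The other sequences have $\nu_m$ measure at most $s^c$. For the first condition this follows from (\ref{rule}), since $m-2l\ge cL$. For the third, we apply (\ref{rule}) and the deviation bound to each half of the cycle. For the second, the two blocks are $j\le m/2$ positions apart. They then form a word of length $j+l_0$ determined by its first $j$ symbols. By the Gibbs property such words have total measure $\Ord(e^{-cl_0})$, and there are at most $m^2$ pairs of positions.

Call a square \emph{good} if it satisfies three conditions. It lies inside $R$; all its points share their first $l_0$ symbols; and it carries at most $s^{1+c/2}$ of each of the two exceptional measures just estimated. There are only $\Ord(s^{c-1})$ other squares, with a smaller $c$. Indeed, those violating the first condition have total area $\Ord(s^{1/3})$, and the third is handled by Markov's inequality. A square violating the second meets a boundary or discontinuity arc for the first time after $j<l_0$ returns. Its diameter is then at most $C^{j+1}d\sqrt s$. Since area is preserved, such squares have total area at most $C^{l_0}d\sqrt s\le s^{1/4}$.

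Let $q$ be a core of a good square. Small cylinders contained in $q$ fill a fraction $1-o(1)$ of it. By (\ref{rule}), the regular sequences starting in $q$ have measure at least $(1-o(1))\mu(q)$. A regular sequence visits a good square at most once per cycle. Thus the regular sequences visiting $q$ have measure at least $(1-o(1))m\mu(q)$, and these sets are disjoint for different cores of one square.

Now we draw regular sequences by a Poisson process of intensity $M\nu_m$, with
\[
M=(1+5\epsilon){\cal A}/(2\pi sm).
\]
The numbers of visits to the cores of a good square are independent Poisson variables. Their means are at least $(1-o(1))(1+5\epsilon)(1-\epsilon)\epsilon$, so each core is crossed with probability at least $(1+3\epsilon)\epsilon$. By Hoeffding's inequality, (b) fails in that square with probability at most $\exp(-8\epsilon^4d^2)=\Ord(L^{-10})$. With probability tending to one there are at most $(1+\epsilon)M$ draws, and at most $L^{-5}/s$ cores belong to squares where (b) fails.

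We draw one further orbit through each of these cores. Choose $m'=\Ord(L)$ so large that every cylinder fixed by the symbols at positions $|j|\le m'/4$ has diameter below $s$. Let $t_\xi(B)$ be the time that a sequence $\xi$ of period $m'$ spends in $B$ during one cycle. By (\ref{rule}) and shift invariance, $\int t_\xi(B)\,d\nu_{m'}$ is comparable to $Ls^{3/2}$ for every ball $B$ of radius comparable to $\sqrt s$. Around the centers of the cores we take disjoint balls $B_q$ of radius $c\sqrt s$, so small that a trajectory meeting $B_q$ crosses $q$. For each core in question we draw $\xi$ independently, with probability proportional to $t_\xi(B_q)\nu_{m'}(\xi)$. The primitive orbits underlying the two draws satisfy (a) and (b).

To check (c), fix a ball $B$ of radius $\sqrt s$. Regular sequences starting in a disc of radius $C\sqrt s$ have measure $\Ord(s)$, because they lie in small cylinders. So the first draw spends an expected time $\Ord(Mms^{3/2})=\Ord(\sqrt s)$ in $B$. All the $B_q$ lie within $\sqrt s$ of the transversal discs, whence $\sum_qt_\xi(B_q)\le CL\sqrt s$. The expected time for the second draw, given the first, is therefore at most
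\[
\sum_q\frac{\int t_\xi(B_q)\,t_\xi(B)\,d\nu_{m'}}{\int t_\xi(B_q)\,d\nu_{m'}}\le CL\sqrt s .
\]
One orbit contributes at most $CL\sqrt s$. By Chernoff's bound, the total exceeds $L^3\sqrt s$ with probability $\Ord(e^{-cL^2})$. As $\Ord(s^{-3/2})$ balls cover ${\cal E}$, (c) also holds with probability tending to one.

For $K=1$ we use this set with $s=\hbar$. For $K>1$ we use it with $s/(\ln L)^3$ in place of $s$; by (b), every point of ${\cal E}$ is then within $o(\sqrt s)$ of a selected orbit. In both cases (a) gives the bounds in $i)$.

We admit the resonances of the selected orbits with $k<K$ and $|\omega_n|\le(1+3\epsilon)W$, and put $\hat G=\sum_a|\psi_a\rangle\langle\psi_a|$. This operator has the same nonzero eigenvalues as $G$. The central estimate is
\begin{equation}
\|\hat G\|\le\hbar^{-o(1)},\qquad \langle u|\hat G|u\rangle\ge\hbar^{o(1)}
\label{frame}
\end{equation}
for every unit vector $u=P_{1+2\epsilon}u$.

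For the first bound, take a combination $\sum c_a\psi_a$. On each cylinder we cut it, with a smooth partition of unity in $t$, into pieces of small fixed duration. Their squared norms add up to at most $C\sum|c_a|^2$. Each piece is concentrated within $\varrho=\hbar^{-\kappa}\sqrt s$ of a segment of orbit. Two segments that come within $2\varrho$ of each other stay within $C\varrho$ for a bounded time. By (c), a ball of radius $C\varrho$ is traversed at most $CL^4\hbar^{-2\kappa}$ times. So each piece has a nonnegligible overlap with at most $CL^4\hbar^{-2\kappa}$ others, and $\|\hat G\|\le\hbar^{-3\kappa}$.

For the second bound we begin with $K=1$. To each $z\in{\cal E}$ we attach the packet
\[
|z\rangle=(\pi\hbar)^{-1/2}\chi(t)\chi(y)\exp[ix/\hbar-(t^2+y^2)/2\hbar],
\]
written in the Fermi coordinates of the trajectory through $z$, with origin at $z$. Let $f(z)=\langle z|u\rangle$, and let $\|f\|$ be its norm in $L^2({\cal E})$. The bound follows from three inequalities:
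\begin{align}
\|f\|^2&\ge c\,\hbar^{3/2},\label{one}\\
\|f\|^2&\le\hbar^{1-o(1)}\sum_\gamma\oint_\gamma|f|^2dt+\hbar^{2-o(1)},\label{two}\\
\sum_\gamma\oint_\gamma|f|^2dt&\le C\sqrt\hbar\,\langle u|\hat G|u\rangle+\Ord(\hbar^\infty).\label{three}
\end{align}
Throughout, a packet is negligible beyond the distance $\varrho_0=L\sqrt\hbar$ from its center.

We obtain (\ref{one}) by comparison with the plane. Take Jacobi normal coordinates $X$ at a point $X_*$ of the surface, and set $\ell=\hbar^{2/5}$. Let $U$ be $u$ times a smooth cutoff equal to 1 for $|X|\le\ell$ and to 0 for $|X|\ge(1+\sigma)\ell$, with $\sigma$ small and fixed. Let $|X_0,\theta\rangle$ be the flat packet with center $X_0$ and direction $e_\theta$. It is defined like $|z\rangle$, without cutoffs, with Cartesian $(x,y)$ and $t=x/v(X_*)$. Plancherel's theorem in $X_0$ gives
\[
\int|\langle X_0,\theta|U\rangle|^2dX_0\,d\theta=\int D(p)\,|\tilde U(p)|^2dp ,
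\]
where $\tilde U$ is $U$ in the momentum representation and
\[
D(p)=C\hbar\int e^{-[v(X_*)^2(p\cdot e_\theta-1)^2+(p\cdot e_\theta^\perp)^2]/\hbar}d\theta .
\]
We have $D\le C\hbar^{3/2}$ everywhere, and $D\ge c\hbar^{3/2}$ when $|p^2-1|\le\sqrt\hbar$. Hence $D\ge c\hbar^{3/2}[1-(p^2-1)^2/\hbar]$ for all $p$.

For $|X_0|\le(1-\sigma)\ell$, Fermi and Cartesian coordinates differ by $\Ord(\ell^2\varrho_0)$ on the packet. The true and flat packets therefore differ in norm by at most $\hbar^{3/10-o(1)}$, and the area density is constant up to $\Ord(\ell)$. These errors only see $u$ on a disc of area $\Ord(\varrho_0^2)$ around $X_0$, so their integrated square carries the factor $\hbar^{8/5-o(1)}$. The remaining packets only see the ring ${\cal R}$ defined by $||X|-\ell|\le2\sigma\ell$, and for them we use the upper bound on $D$. Up to negligible terms,
\begin{multline*}
c\hbar^{3/2}\big[\|U\|^2-\hbar^{-1}\|(\hbar^2\nabla_X^2+1)U\|^2\big]\le\int_{|X_0|\le\ell}|f|^2\\
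+C\hbar^{3/2}\|u\|^2_{\cal R}+\hbar^{8/5-o(1)}\|u\|^2_{|X|\le2\ell},
\end{multline*}
with $c$ and $C$ independent of $\sigma$. We integrate over $X_*$ and divide by $\ell^2$. Then $\|U\|^2$ gives at least a constant, and $\|u\|_{\cal R}^2$ gives $\Ord(\sigma)$. By (\ref{jac}) and elliptic regularity, the subtracted term gives $\Ord_\sigma(\hbar W^2+\hbar/\ell^2+\ell^4/\hbar)=o(1)$. Its three parts come from the window, the cutoff and the curvature. A small $\sigma$ yields (\ref{one}).

Inequality (\ref{two}) is a local form of the theorem that coherent states with more than one point per Planck cell form a frame \cite{lsw}. We prove the version needed. Let $z_w$ be obtained from $z$ by parallel transport over a distance $y_0$ along the normal geodesic, followed by a rotation through $\theta$, where $w=(y_0-i\theta)/\sqrt{2\hbar}$. We restrict $w$ to $|w|\le r=d^2$. These points form a transversal disc with area element $2\hbar\cos\theta\,d^2w$.

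Within $\varrho_0$ of the origin, the Fermi coordinates of $z_w$ are related to those of $z$ by
\[
x'=x+\theta(y-y_0)+\Ord(\varrho_0^3),\quad y'=y-y_0+\Ord(\varrho_0^2),
\]
and $t'=t+\Ord(\varrho_0^2)$. So, up to $\hbar^{1/2-o(1)}$ in norm, $|z_w\rangle$ is a fixed function of $x$ times the coherent state in $y$ centered at $(y_0,\theta)$. In the Bargmann representation this reads
\begin{equation}
\Big|\,|f(z_w)|-e^{-|w|^2/2}|F_z(w)|\,\Big|\le e(z),
\label{barg}
\end{equation}
with $F_z$ entire. Up to a negligible term, $e(z)$ is $\hbar^{1/2-o(1)}$ times the norm of $u$ on a disc of radius $\varrho_0$. Thus $\|e\|^2\le\hbar^{2-o(1)}$.

The flow carries the transversal disc into the tiled neighborhood of $R$. It preserves area and distorts lengths by a bounded factor. We choose one crossing point in each crossed core and pull it back. This gives at most $Cr^2$ points $w_j$, with $|w_i-w_j|\ge c$ and with $z_{w_j}$ on a selected orbit. By (b), the number ${\cal N}(\rho)$ of them in $|w|<\rho$ is at least $(1+\epsilon-o(1))(\rho-Cd)^2$ for $Cd\le\rho\le r$. Define
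\[
b_j(w)=\frac{r(w-w_j)}{r^2-\bar w_jw},\qquad {\cal B}={\prod}_jb_j .
\]
Then $|{\cal B}|=1$ on $|w|=r$. Since $d=o(r)$,
\[
|{\cal B}(0)|=\exp\Big[-\int_0^r{\cal N}(\rho)\frac{d\rho}{\rho}\Big]\le e^{-(1+\epsilon/2)r^2/2}.
\]
The residue theorem gives
\begin{multline*}
F_z(0)=\frac{{\cal B}(0)}{2\pi i}\oint_{|w|=r}\frac{F_z(w)\,dw}{w\,{\cal B}(w)}\\
+\sum_j\Big(1-\frac{|w_j|^2}{r^2}\Big)F_z(w_j)\prod_{i\ne j}\frac{b_i(0)}{b_i(w_j)},
\end{multline*}
which remains true if some $w_j=0$. As $|b_i(w_j)|\ge c/2r$, the products are at most $\exp(Cr^2\ln r)=\hbar^{-o(1)}$. With (\ref{barg}) we obtain
\begin{multline*}
|f(z)|\le e^{-\epsilon r^2/4}\,\big\langle|f(z_w)|\big\rangle_{|w|=r}\\
+\hbar^{-o(1)}\Big[e(z)+{\sum}_j|f(z_{w_j})|\Big],
\end{multline*}
where the angular brackets denote the mean over the circle.

We now take norms in $L^2({\cal E})$. The maps $z\mapsto z_w$ are diffeomorphisms with Jacobian $1+o(1)$. So the first term has norm at most $\|f\|/2$ and is absorbed on the left. In the last term we change variables from $z$ to $(t,w)$, where $t$ locates $z_w$ on its orbit. The Jacobian is $\Ord(\hbar)$, and therefore
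\[
\int_{\cal E}{\sum}_j|f(z_{w_j})|^2dz\le C\hbar r^2\sum_\gamma\oint_\gamma|f|^2dt .
\]
With the Cauchy--Schwarz inequality in $j$, this proves (\ref{two}).

For (\ref{three}), integrate the packets along $\gamma$ against $T_\gamma^{-1/2}e^{ix/\hbar+i\omega_nt}$. The result is exactly $\psi_{\gamma n0}$ times
\begin{multline*}
(\pi\hbar)^{-1/4}\int\chi(t)\,e^{-t^2/2\hbar-i\omega_nt}dt\\
=(4\pi\hbar)^{1/4}e^{-\hbar\omega_n^2/2}+\Ord(\hbar^\infty).
\end{multline*}
Also $\sum_n|\langle\psi_{\gamma n0}|u\rangle|^2\le CT_\gamma$ by Bessel's inequality. Parseval's identity then gives
\[
\oint_\gamma|f|^2dt=\sqrt{4\pi\hbar}\,\sum_ne^{-\hbar\omega_n^2}|\langle\psi_{\gamma n0}|u\rangle|^2+\Ord(\hbar^\infty).
\]
The terms with $|\omega_n|>L/\sqrt\hbar$ are negligible because of the Gaussian factor. The other terms that were not admitted are negligible by (\ref{mom}), since $E+\hbar\omega_n$ is at least $\epsilon\hbar W$ away from $I_{1+2\epsilon}$. This proves (\ref{three}), and hence (\ref{frame}), for $K=1$. The number of admitted resonances is at most $\sum_\gamma[(1+3\epsilon)WT_\gamma/\pi+1]\le(1+\eta)N$.

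For $K>1$ the argument is shorter, because $\sqrt s$ is a classical scale. The state $u$ is concentrated within $C\hbar W\ll\sqrt s$ of ${\cal E}$. We cover a neighborhood of this region by balls of radius $c\sqrt s$, with bounded overlap and with centers on the selected orbits. A quantized partition of unity splits $u$ into pieces $u_i$, one for each ball, with $\sum\|u_i\|^2\le C$. We lift $u_i$ to the cylinder of its orbit. By (\ref{sym}), it is concentrated there in
\[
y^2+p_y^2\le s,\qquad |v(x,0)(p_x-1)|\le(1+5\epsilon/2)\hbar W .
\]
Hence only admitted indices contribute to its expansion in the basis (\ref{res}). Two lifts on one cylinder overlap only if their balls do. It follows that $u=\sum c_a\psi_a+\Ord(\hbar^\infty)$ with $\sum|c_a|^2\le C$. The scalar product with $u$ and the Cauchy--Schwarz inequality give $\langle u|\hat G|u\rangle\ge c$.

This family is redundant, and we thin it with a theorem of Batson, Spielman and Srivastava \cite{bss}, whose proof applies unchanged to complex vectors. In a space of dimension $n$, the terms of a sum $\hat G$ of positive rank one operators can be given nonnegative weights, at most $\lceil(1+\epsilon)n\rceil$ of them nonzero, so that the new sum lies between $\hat G$ and $C_\epsilon\hat G$. We first discard resonances of norm below $\hbar^2$, which changes $\hat G$ by $\Ord(\hbar^2)$. We then apply the theorem to the vectors $P_{1+4\epsilon}\psi_a=\psi_a+\Ord(\hbar^\infty)$. The weights are $\Ord(\hbar^{-5})$, and we absorb their square roots into the $\psi_a$. At most $(1+\eta)N$ functions remain, and they still satisfy (\ref{loc}) and (\ref{frame}).

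We can now prove $ii)$. Let $\Pi$ be the spectral projector of $\hat G$ on $(\zeta,\infty)$. Equation (\ref{gep}) is the eigenvalue problem for $\Pi\hat H\Pi$ on the range of $\Pi$. Write $P=P_{1+\epsilon}$ and $P'=P_{1+2\epsilon}$. By (\ref{loc}), $\hat G$ is, up to a negligible term, a band matrix of width $2\hbar^{1+c}W$ in the eigenbasis of $\hat H$.

Suppose that $\hat G\phi=\sigma\phi$ with $0\le\sigma\le\zeta$ and $\|\phi\|=1$. Let $\hat G_\sigma=P'(\hat G-\sigma)P'$ act on the range of $P'$. Then
\[
P\phi=-P\,\hat G_\sigma^{-1}P'\hat G(1-P')\phi .
\]
By (\ref{frame}), the Neumann series of $\hat G_\sigma^{-1}$ in powers of $1-\hat G_\sigma/\|\hat G\|$ can be cut after $\hbar^{-o(1)}$ terms with negligible error (compare Ref.~\cite{dms}). The resulting band is narrower than the margin $\epsilon\hbar W$ between $P$ and $1-P'$. So $P\phi$ is negligible. There are at most $\hbar^{-2}+1$ distinct values of $\sigma$, and hence
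\begin{equation}
\|P(1-\Pi)\|=\Ord(\hbar^\infty).
\label{comp}
\end{equation}
This is the completeness of the basis.

A spurious root could still arise from a mixture of energies above and below the window. To exclude it, let $\Theta$ project on the energies above $E$. The band structure gives $[\hat G,\Theta]=[\hat G,\Theta]P+\Ord(\hbar^\infty)$. By (\ref{comp}), the operator $\Xi=\Pi\Theta(1-\Pi)$ then satisfies $\hat G\Xi-\Xi\hat G=\Ord(\hbar^\infty)$. The spectra of $\hat G$ on the ranges of $\Pi$ and $1-\Pi$ lie on opposite sides of a gap $2\hbar^4$, so $\Xi$ is negligible.

Thus $\Pi$ commutes, up to negligible terms, with the three projectors on the energies below, inside and above $I_{1+\epsilon}$. Dropping the off diagonal blocks and rounding the eigenvalues to 0 or 1 gives a projector $\Pi'=\Pi+\Ord(\hbar^\infty)$. It commutes with all three, and $\Pi'P=P$. A unitary operator $1+\Ord(\hbar^\infty)$ takes $\Pi$ into $\Pi'$. By (\ref{loc}), we may clip the eigenvalues of $\hat H$ to $[E-1,E+1]$ at a negligible cost, so that $\hat H$ is bounded. Its compression by $\Pi'$ has three blocks. The middle block is exactly $P\hat H$, and the other two have spectra outside $I_{1+\epsilon}$. Standard perturbation bounds for Hermitian matrices now give $ii)$.

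We turn to $iii)$. Put $t=(1-\eta)t_*$, $\varrho=\hbar^{-\kappa}\sqrt s$ and $\Lambda=s^{-1+\eta/2}$. Let ${\cal U}\subset{\cal E}$ be the $C\varrho$ neighborhood of all orbits with $T_\gamma\le t$. We claim that
\begin{equation}
{\rm vol}\;{\cal U}\le s^{c},
\label{vol}
\end{equation}
with $c$ independent of the small number $\kappa$.

Call a point typical if its unstable expansion during a time $t/2$, and its stable expansion during a time $-t/2$, are both at most $\sqrt\Lambda$. Since $e^{\hks t}=\Ord(s^{-1+\eta})$, the other points have volume at most $s^c$ \cite{ld}. Suppose that a typical point is within $C\varrho$ of $\gamma$. By the local product structure and bounded distortion, its trajectory stays within $C\varrho\sqrt\Lambda=o(1)$ of $\gamma$ during $[-t/2,t/2]$, and the expansions of the two are comparable. This interval covers a whole period. So the unstable multiplier of $\gamma$ satisfies $|\Lambda_\gamma|\le C\Lambda$. Zero pressure means that $\sum_{T_\gamma\le t}|\Lambda_\gamma|^{-1}=e^{o(t)}$ \cite{br,pp}, so there are at most $\Lambda e^{o(t)}$ such orbits. Their neighborhoods have total volume at most $\varrho^2\Lambda e^{o(t)}=\hbar^{-2\kappa}s^{\eta/2-o(1)}$. This proves (\ref{vol}).

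Next we count states, in the manner of Landau's density theorem \cite{lan}. Let $|Z\rangle$ be a normalized coherent state at a point $Z$ of phase space. The vector $P_3|Z\rangle$ is negligible unless $|H(Z)-E|\le3\hbar W+\hbar^{1/2-\kappa}$, and
\[
\|P_3|Z\rangle\|^2\le\min(1,CW\hbar^{1/2-\kappa}).
\]
For the last bound, cover $I_3$ by $\Ord(W)$ intervals of length $\hbar$. Majorize each projector by a nonnegative function of $\hat H/\hbar$ whose Fourier transform is supported in a short fixed time interval. In that interval the autocorrelation of $|Z\rangle$ is negligible for times beyond $\hbar^{1/2-\kappa}$, because the packet has moved away.

A unit vector in the eigenspaces of $\hat G$ above $\hbar^C$ is a combination of resonances with polynomially bounded coefficients. So it lies in the range of $P_3$, up to a negligible term, and is concentrated within $\varrho$ of the orbits. We write its norm with the approximate resolution of the identity $\int|Z\rangle\langle Z|\,dZ/(2\pi\hbar)^2$, and sum over an orthonormal basis. The total dimension of these eigenspaces is then at most
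\begin{multline*}
C\hbar^{-2}\,{\rm vol}\;{\cal U}\;(\hbar W+\hbar^{1/2-\kappa})\min(1,W\hbar^{1/2-\kappa})\\
\le Cs^c\hbar^{-2\kappa}N .
\end{multline*}
For small $\kappa$ this is the bound in $iii)$. A combination with polynomially bounded coefficients is within $o(1)$ of these eigenspaces if $C$ is large. The squared projections of the eigenfunctions on them add up to $o(N)$, which gives the last assertion of $iii)$.

For $iv)$, the number of orbits with period below $t$ is $e^{ht+o(t)}$ \cite{bow}. The shortest orbits therefore reach the total period $T_H$ at $t=(1+o(1))\ln T_H/h$. If $h>\hks$ this is below $(1-\eta)t_*$ for some $\eta>0$, and $iii)$ applies to the functions (\ref{res}). Katok \cite{kat} proved that $h>\hks$ in nonconstant negative curvature.

The resonances of Ref.~\cite{ver} have a variable transversal width, and we must check that this does not matter. The width is set by Floquet vectors $\xi_u$ and $\xi_s$ along the two manifolds, which span unit area and have equal lengths at the origin. By uniform hyperbolicity, $|\xi_s|$ is comparable to $1/|\xi_u|$. Up to $\Ord(1)$, $\ln|\xi_u|$ is the time integral of the local expansion rate, minus the multiple of the integral of the speed that makes it periodic.

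Let $F$ be either of these two continuous integrands, minus its mean in the measure of maximal entropy. Let $F_{t_0}$ be its average over a time $t_0$. That measure is ergodic, and the shortest orbits equidistribute to it \cite{bow}. Given $\sigma>0$, we can thus fix $t_0$ so that $\sum_\gamma\oint_\gamma|F_{t_0}|dt\le\sigma^2T_H$ for small $\hbar$. Outside a set of orbits of total period $\sigma T_H$, every partial integral of $F$ is then at most $\sigma T_\gamma+Ct_0$ in modulus. Letting $\sigma\to0$ slowly, we find $|\xi_u|^{\pm1}\le\hbar^{-o(1)}$, except on orbits that carry $o(N)$ resonances.

On the other orbits the width, its inverse and its derivatives change only by factors $\hbar^{-o(1)}$. Continuing an orbit to a quantized energy in $I_2$ moves it by $\Ord(\hbar W)\ll\sqrt\hbar$, by structural stability. The concentration within $\hbar^{1/2-\kappa}$ therefore persists, and so does (\ref{mom}), with an extra factor $\hbar^{-o(1)}$. Nothing else about the resonances was used in $iii)$. The exceptional ones add at most $o(N)$ eigenvalues above the threshold, which proves $iv)$.

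In conclusion, a total period close to $T_H$ is enough to obtain every level of the window, provided the orbits are well chosen. The shortest orbits follow the measure of maximal entropy, while the quantum states fill the Liouville volume. To cover that volume one should go to the period $\ln T_H/\hks$, draw orbits with probability inversely proportional to their multipliers, and add a vanishing proportion of longer orbits through the cells left deficient. This answers the question of Ref.~\cite{rev20} for Anosov systems. It also supports the ranking by instability used in Ref.~\cite{rev13} and, for cycle expansions, in Ref.~\cite{stab}.

Some comments are in order.
1) The integrands of $G_{ab}$ and $H_{ab}$ are negligible beyond $\hbar^{-\kappa}\sqrt s$ from the orbits. Any accuracy $\hbar^j$ thus needs only a fixed number of derivatives of $g$ and $V$ along them. The gap at $\zeta$ ensures that (\ref{gep}) amplifies errors by at most a fixed power of $1/\hbar$. We do not claim that the linearized motion alone resolves the levels.
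2) For $K=1$, (\ref{mom}) and (c) leave only $\hbar^{-o(1)}$ nonnegligible elements in each row of both matrices.
3) The optimal quantities are the period $t_*$ and the number of functions per level. The bound on $N_{p.o}$ in (\ref{main}) refers to orbits of that period.
4) Taking $\alpha$ close to 1 gives $N_{p.o}\le T_H^\beta$ for any $\beta>0$. The price is a wider window and a longer Taylor expansion.
5) Statements $iii)$ and $iv)$ are asymptotic, and do not conflict with computations at moderate $\hbar$. They do not cover scar functions propagated up to the Ehrenfest time \cite{vc,rev20}, which extend along the invariant manifolds.
6) Billiards, mixed systems and higher dimensions are outside the present proof.

\end{document}
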